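\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}

\title[Equilibrium tides in Euler-Poisson systems]{Equilibrium-tide limit and apsidal motion \\ for gravitational Euler-Poisson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35Q31, 35Q85; Secondary: 70F15, 85A30.}
\keywords{Euler-Poisson, gaseous stars, equilibrium tide, Love numbers, apsidal motion, relative energy}

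\begin{document}

\begin{abstract}
We study the Euler-Poisson equations for $N$ slowly rotating gaseous stars whose radii are smaller than their mutual distances by a factor $\ep$. For well-prepared data, and on any collision-free orbital time interval, we prove that the centres of mass obey the $N$-body equations of equilibrium-tide theory, with Love number corrections of orders $\ep^5$ and $\ep^7$, up to an error $O(\ep^8)$. For a binary this gives the Cowling-Sterne formula for the advance of the periastron. When the stars are identical, the result holds for every dissipative weak solution, and such solutions exist globally. When they are different, it holds provided that the energy released by exchange of mass is negligible, in particular for detached solutions. The proof is a relative energy estimate around tidally deformed stars, whose enthalpy is continued to negative values in the vacuum.
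\end{abstract}

\maketitle

\section{Introduction}
A self-gravitating gas that forms several widely separated stars is governed, on the time scale of the orbits, by
\begin{equation}\label{EP}
\begin{split}
\partial_t\rho+\nabla\cdot(\rho u)&=0,\\
\ep^3\big(\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)\big)+\nabla p(\rho)&=\rho\nabla U[\rho],\\
U[\rho]&=|x|^{-1}*\rho,
\end{split}
\end{equation}
in $(0,T)\times\R^3$. Here $\rho$ is the density, $u$ the velocity, $p$ the pressure and $U[\rho]$ the gravitational potential. The stars have radii of order one and centres $q_i(t)/\ep$, $i=1,\dots,N$, so that $\ep$ measures size against separation.

As $\ep\to0$, the $q_i$ are expected to solve Newton's equations for point masses. To show this, and to find the corrections due to the internal structure of the bodies, is the Newtonian problem of motion \cite{Damour}. The classical answer is the theory of the equilibrium tide \cite{Cowling,Sterne,Zahn,EKH,Ogilvie}. It postulates that each star adjusts hydrostatically to the field of the others and to its own rotation. The resulting bulges act back on the orbits, and one obtains
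\begin{equation}\label{ET}
m_i\ddot q_i=\nabla_{q_i}W_\ep(q),\qquad W_\ep=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}+\ep^5W^{(2)}+\ep^7W^{(3)}.
\end{equation}
The term $W^{(l)}$ depends on the interior of the $i$-th star only through its mass $m_i$, radius $R_i$, angular velocity $\Omega_i$ and Love number $k_{i,l}$; see \eqref{W}. For a binary with semi-major axis $\mathsf a$ and eccentricity $e$, and with spins normal to the orbit, \eqref{ET} predicts that the periastron advances in each revolution by the angle
\begin{equation}\label{CS}
\Delta\omega=2\pi\sum_{i=1}^2k_{i,2}\Big(\frac{\ep R_i}{\mathsf a}\Big)^5\bigg[15\,\frac{m_{3-i}}{m_i}\,\frac{1+\frac32e^2+\frac18e^4}{(1-e^2)^5}+\frac{\mathsf a^3|\Omega_i|^2}{m_i(1-e^2)^2}\bigg].
\end{equation}
This is the formula of Cowling \cite{Cowling} and Sterne \cite{Sterne}, by which the density concentration of stars is inferred from eclipsing binaries. It has been compared with the linearized theory of dynamic tides \cite{SW}. We know of no derivation of \eqref{ET} or \eqref{CS} from the nonlinear equations \eqref{EP}.

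The closest rigorous result is due to Miao and Shahshahani \cite{MS}. They consider two equal incompressible, irrotational bodies up to their first closest approach, prove that the solution stays regular, and bound the tidal energy above and below by multiples of $\ep^6$. For gases, uniformly rotating binaries are constructed in \cite{McCann,Chen}, and global solutions made of $N$ expanding bodies in \cite{Parmeshwar}. The nonlinear stability of a single star is the subject of \cite{Rein,LWZ}. These works do not identify the tidal force along a general orbit.

We prove that \eqref{ET} describes the centres of mass of weak solutions of \eqref{EP} up to $O(\ep^8)$, and we deduce \eqref{CS}. Formally, $\ep^8$ is the order at which dynamic and nonlinear tides first appear. No symmetry or regularity of the solution is assumed, and the pressure law may be any one with adiabatic exponent between $4/3$ and $2$, in the sense of \eqref{pressure}. For identical stars the only hypotheses are on the initial data. For different stars, gas that passes to the star with the deeper surface potential releases energy, and this energy enters the error estimate. It vanishes for detached solutions, but we do not prove that solutions remain detached.

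The proof treats \eqref{EP} as a small-inertia limit. As in the zero-electron-mass limit of Alves and Tzavaras \cite{AT}, we complete the limiting motion to an approximate solution, compare it with a weak solution by the relative energy, and control the Poisson force through its stress tensor. Relative energies at a vacuum boundary appear in \cite{LXZ}. Since gravity is attractive, our relative energy is coercive only modulo the masses and centres of the stars. We obtain this coercivity by adapting the duality argument of Lin, Wang and Zhu \cite{LWZ}, and we control the centres by separate equations, as is customary for solitary waves \cite{FTY}. The energy estimate alone does not give the order $\ep^8$. To reach it we test the momentum equation with tidal displacements, which shows that the remaining multipole moments average out in time.

Section \ref{sec2} describes the stars, their tidal response and the notion of weak solution. The limit towards \eqref{ET} is Theorem \ref{main} in Section \ref{sec3}, and formula \eqref{CS} is Theorem \ref{apsidal} in Section \ref{sec4}.

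\section{The gravitational Euler-Poisson system}\label{sec2}

\subsection{Nondimensionalization}
Choose units in which the gravitational constant is one and the stellar masses and radii are of order one. If the distances are of order $1/\ep$, Kepler's third law gives orbital times of order $\ep^{-3/2}$. Multiplying the physical time by $\ep^{3/2}$ and the physical velocity by $\ep^{-3/2}$ turns the usual Euler-Poisson system into \eqref{EP}. We set
\[\eta=\ep^3,\qquad \|f\|_*^2=\int fU[f]\,dx=\frac1{4\pi}\|\nabla U[f]\|_{L^2}^2 .\]
The notations $A\lesssim B$ and $A=O(B)$ involve constants independent of $\ep$ and of the weak solution. By the Sobolev inequality, $\|U[f]\|_{L^6}\lesssim\|f\|_*\lesssim\|f\|_{L^{6/5}}$.

\subsection{Pressure and internal energy}
We assume that $p\in C^1([0,\infty))\cap C^\infty((0,\infty))$, that $p(0)=0$, and that for $\rho>0$
\begin{equation}\label{pressure}
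p'(\rho)>0,\qquad \gamma-1\le\frac{\rho p''(\rho)}{p'(\rho)}\le\bar\gamma-1,\qquad \tfrac43<\gamma\le\bar\gamma<2 .
\end{equation}
The polytropes $p=K\rho^\gamma$ with $4/3<\gamma<2$ are examples. The internal energy is defined by $\rho H''=p'$ and $H(0)=H'(0)=0$. Integrating \eqref{pressure} gives $(\gamma-1)H'\le p'\le(\bar\gamma-1)H'$. Both $p$ and $H-p$ are convex and non-negative, $H''$ is bounded below on bounded sets, and $\rho^\gamma\lesssim\rho+H(\rho)$.

We use the enthalpy $z=H'(\rho)$ as a variable and allow it to be negative. Let $F$ be the inverse of $H'$, extended by zero to $z<0$, and let
\[G(z)=\int_0^zF(s)\,ds=\sup_{\rho\ge0}\big(\rho z-H(\rho)\big).\]
For $z>0$ one has $F'=F/p'(F)$. Hence $1<(\bar\gamma-1)^{-1}\le zF'/F\le(\gamma-1)^{-1}<3$ and $0\le F''\lesssim F/z^2$. It follows that $F\in C^1(\R)$ and $F''\lesssim z^{\alpha-1}+z$ for some $\alpha\in(0,1)$. For $z$ in a bounded set this gives
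\begin{align}
|F'(z+s)-F'(z)|&\lesssim|s|^\alpha+s^2 &&(s\in\R),\label{F1}\\
|F(z+s)-F(z)-F'(z)s|&\lesssim s^2|z|^{\alpha-1}&&(|s|\le1).\label{F2}
\end{align}
The relative internal energy is
\[h(\rho|z)=H(\rho)+G(z)-\rho z\ge0 .\]
For $z$ in a bounded set, $K$ large and $c>0$ fixed, it satisfies
\begin{equation}\label{hlow}
h\gtrsim|\rho-F(z)|^2\ \text{ if }\rho\le K,\qquad h\gtrsim\rho+\rho^\gamma\ \text{ if }\rho\ge K,\qquad h\gtrsim\rho+H(\rho)\ \text{ if }z\le-c .
\end{equation}

\subsection{Stars and Love numbers}
A \emph{star} is a radial solution $z(y)$ of $-\Delta z=4\pi F(z)$ in $\R^3$ with $z(0)>0$. There is one for every central value. It is strictly decreasing in $r=|y|$ and vanishes at a finite radius $R$ \cite{RR}. Put
\[\sigma=F(z),\qquad\varpi=F'(z),\qquad m=\int\sigma\,dy,\qquad\lambda=m/R .\]
Then $z=U[\sigma]-\lambda$. The function $z$ belongs to $C^3(\R^3)$ and is smooth for $r<R$. Since $\sigma$ decreases, $-z'(r)\ge\frac{4\pi}3r\sigma(r)$.

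Let $\Pi$ be the orthogonal projection of $L^2(\varpi\,dy)$ onto the affine functions. The next lemma is a form of the known linear stability of these stars; see \cite{LZ}. We include a short proof.

\begin{lemma}\label{gap}
There is $\kappa<1$ such that $\|\varpi\psi\|_*^2\le\kappa\int\varpi\psi^2\,dy$ whenever $\Pi\psi=0$.
\end{lemma}
\begin{proof}
The operator $\mathcal K\psi=U[\varpi\psi]$ is compact and self-adjoint on $L^2(\varpi\,dy)$, with quadratic form $\|\varpi\psi\|_*^2$. Both $\mathcal K$ and $\Pi$ preserve the decomposition into spherical harmonics. In degree $l$, $\mathcal K$ acts on the radial factor through the positive kernel
\[K_l(r,s)=\frac{4\pi}{2l+1}\,\frac{\min(r,s)^l}{\max(r,s)^{l+1}} .\]
Differentiating $z=U[\sigma]-\lambda$ shows that $-z'>0$ is an eigenfunction of $K_1$ with eigenvalue $1$. By the Perron-Frobenius theorem this is the largest eigenvalue, and it is simple. As $-z'$ is not orthogonal to $r$, compactness gives the claim in degree one. For $l\ge2$ it follows from $K_l\le\frac35K_1$.

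In degree zero we may take $\psi$ bounded, with $\int\varpi\psi=0$. Let $\mu(r)=\int_{|y|<r}\varpi\psi$ and $A=4\pi r^2\varpi$. Then
\[\|\varpi\psi\|_*^2=\int_0^R\frac{\mu^2}{r^2}\,dr,\qquad\int\varpi\psi^2\,dy=\int_0^R\frac{\mu'^2}A\,dr .\]
Let $\mu_0=r^3\sigma$ and $\psi_0=\mu_0'/A=(3p'(\sigma)+rz')/4\pi$. The equation for $z$ and \eqref{pressure} give
\[-\psi_0'=r\sigma+\frac1{4\pi}\Big(\frac{3\sigma p''(\sigma)}{p'(\sigma)}-1\Big)|z'|\ge\big(\gamma-\tfrac13\big)r\sigma .\]
Expanding $(\mu'-\mu\mu_0'/\mu_0)^2\ge0$ we find $\mu'^2/A\ge\psi_0(\mu^2/\mu_0)'$. Since $|\mu|\lesssim\mu_0$, the quotient $\mu^2/\mu_0$ vanishes at $0$ and at $R$. An integration by parts yields $\int\varpi\psi^2\ge(\gamma-\frac13)\|\varpi\psi\|_*^2$, and $\gamma-\frac13>1$.
\end{proof}

Let $P$ be a harmonic polynomial, homogeneous of degree $l\ge2$. By Lemma \ref{gap}, a Neumann series in degree $l$ solves
\begin{equation}\label{response}
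\zeta[P]=P+U\big[\varpi\,\zeta[P]\big]\quad\text{in }\R^3 .
\end{equation}
The solution has the form $\zeta[P]=h_l(r)P(y)$, with $h_l$ independent of $P$. Since $\varpi$ is H\"older continuous, $\zeta[P]$ is of class $C^2$, and it is smooth for $r<R$. Outside the star,
\begin{equation}\label{love}
U\big[\varpi\,\zeta[P]\big]=2k_l\,(R/r)^{2l+1}P(y),\qquad r\ge R .
\end{equation}
This defines the \emph{Love number} $k_l$, also called the apsidal motion constant. It is positive because $K_l$ is. In the same way Lemma \ref{gap} provides a radial $\zeta^0\in C^2(\R^3)$ with
\begin{equation}\label{monopole}
\zeta^0=|y|^2+U[\varpi\zeta^0]+\text{const},\qquad\int\varpi\zeta^0\,dy=0 .
\end{equation}

The deformation $\zeta[P]$ is produced by an incompressible displacement, which is the classical equilibrium tide \cite{Zahn,Ogilvie}. Let $\chi\in C_c^\infty(\R^3)$ be radial and equal to one for $r\le R$. The radial function $g=-\chi\,rh_l/z'$ belongs to $C^2_c(\R^3)$, because $h_l$ and $z'/r<0$ are smooth near the origin. Define
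\[\Xi[P]=\frac{\nabla\times(g\,\nabla P\times y)}{l(l+1)}=\frac{\big((l+1)g+rg'\big)\nabla P-l\,r^{-1}g'P\,y}{l(l+1)} .\]
Then $\Xi[P]\cdot y=gP$, and therefore
\begin{equation}\label{Xi}
\Xi[P]\in C^1_c(\R^3),\qquad\nabla\cdot\Xi[P]=0,\qquad\Xi[P]\cdot\nabla z=-\chi\,\zeta[P].
\end{equation}
We extend $\zeta[\cdot]$ and $\Xi[\cdot]$ linearly to sums of such polynomials.

\subsection{Dissipative weak solutions}
For $\gamma<3/2$ the force $\rho\nabla U[\rho]$ need not be integrable, so we write it in symmetrized form. For $f,g\in L^{6/5}$ and $\varphi\in C^1_c(\R^3;\R^3)$ let
\[\cB(f,g;\varphi)=\iint f(x)g(x')\big(\varphi(x)-\varphi(x')\big)\cdot\Gamma(x-x')\,dx\,dx',\qquad\Gamma=\nabla\frac1{|x|}.\]
This symmetric form is continuous on $L^{6/5}\times L^{6/5}$. For $g\in C_c$ it equals $\int\varphi\cdot(f\nabla U[g]+g\nabla U[f])$. Integration by parts for smooth $f$, followed by density, gives the stress formula (cf.\ \cite[Section 4.1]{AT})
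\[\tfrac12\cB(f,f;\varphi)=\frac1{4\pi}\int\nabla\varphi:\nabla U[f]\otimes\nabla U[f]-\tfrac12(\nabla\cdot\varphi)|\nabla U[f]|^2\,dx .\]
In particular
\begin{equation}\label{stress}
|\cB(f,f;\varphi)|\lesssim\|\nabla\varphi\|_\infty\|f\|_*^2 .
\end{equation}

Following \cite{BFH}, we allow for a Reynolds stress. A triple $(\rho,u,\cR)$ is a \emph{dissipative weak solution} of \eqref{EP} on $[0,T]$ if the following holds.
\begin{enumerate}[(i)]
\item The functions $\rho\ge0$, $H(\rho)$ and $\rho|u|^2$ belong to $L^\infty(0,T;L^1)$. The maps $t\mapsto\rho$ and $t\mapsto\rho u$ are weakly continuous in $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$. The stress $\cR(t)$ is a bounded, weakly-$*$ measurable family of finite measures with values in the positive semidefinite matrices. We write $|\cR|=\int d\tr\cR$.
\item For all $t$ and all scalar $\psi$ and vector-valued $\varphi$ in $C_c^1([0,T]\times\R^3)$,
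\begin{align}
\Big[\int\rho\psi\Big]_0^t&=\int_0^t\!\!\int\rho(\partial_t+u\cdot\nabla)\psi,\label{mass}\\
\Big[\eta\int\rho u\cdot\varphi\Big]_0^t&=\int_0^t\!\Big(\int\eta\rho u\cdot(\partial_t+u\cdot\nabla)\varphi+p(\rho)\nabla\cdot\varphi+\int\nabla\varphi:d\cR+\tfrac12\cB(\rho,\rho;\varphi)\Big).\label{mom}
\end{align}
\item The energy $\mathcal E=\int\big(\frac\eta2\rho|u|^2+H(\rho)\big)-\frac12\|\rho\|_*^2$ satisfies
\begin{equation}\label{energy}
\mathcal E(t)+\tfrac13|\cR(t)|\le\mathcal E(0)\quad\text{for a.e. }t .
\end{equation}
\end{enumerate}
Ordinary finite-energy weak solutions, and classical free boundary solutions, correspond to $\cR=0$.

Since $\rho$ and $\rho u$ are bounded in $L^1$, a cut-off extends \eqref{mass} to all $\psi\in C^1$ that are bounded together with their derivatives. It also shows that the family $\rho(t)$ is tight. As $\gamma>6/5$, Rellich's theorem then implies that $t\mapsto\rho(t)$ is continuous in the norm $\|\cdot\|_*$.

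\begin{proposition}\label{exist}
For $0\le\rho_0\in C_c(\R^3)$ and $u_0\in L^\infty$ there is a dissipative weak solution with these data, defined for all $t\ge0$.
\end{proposition}
\begin{proof}
This is a standard Galerkin argument, and we may take $\eta=1$. Let $\mathcal W_k$ be increasing finite-dimensional subspaces of $C_c^\infty(\R^3;\R^3)$ whose union is dense in $C^1_c$. Choose $u_0^k\in\mathcal W_k$ converging to $u_0$ in $L^2(\rho_0\,dx)$, and $\nu_k\downarrow0$ with $\nu_k\|u_0^k\|_{L^2}^2\to0$. We look for $u^k(t)\in\mathcal W_k$ such that, with $\rho^k$ the push-forward of $\rho_0$ by the flow of $u^k$,
\[\frac d{dt}\int(\rho^k+\nu_k)u^k\cdot\varphi=\int\big(\rho^ku^k\otimes u^k+p(\rho^k)I\big):\nabla\varphi+\tfrac12\cB(\rho^k,\rho^k;\varphi),\qquad\varphi\in\mathcal W_k .\]
This is a locally Lipschitz differential equation for $u^k$ and its flow, the latter regarded as a $C^1$ diffeomorphism. It conserves $\mathcal E+\frac{\nu_k}2\|u^k\|_{L^2}^2$. At fixed mass, interpolation gives $\|\rho\|_*^2\lesssim(\int\rho^\gamma)^{1/(3\gamma-3)}$, and the exponent is less than one. So each term of the energy is bounded, uniformly in $k$ and $t$. The solutions are therefore global, and $\nu_ku^k\to0$ in $L^\infty_tL^2_x$.

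By equicontinuity, a subsequence of $(\rho^k,\rho^ku^k)$ converges weakly, locally uniformly in time, to some $(\rho,\rho u)$. The densities are tight, so $\|\rho^k(t)-\rho(t)\|_*\to0$ and the gravitational terms converge. Along a further subsequence, $\rho^ku^k\otimes u^k$, $p(\rho^k)$ and $H(\rho^k)$ converge weakly-$*$ to $\rho u\otimes u+\cR_1$, $p(\rho)+\cR_2$ and $H(\rho)+\cR_3$. Convexity gives $\cR_1\ge0$ and $0\le\cR_2\le\cR_3$. Then \eqref{mass}--\eqref{energy} hold with $\cR=\cR_1+\cR_2I$.
\end{proof}

\section{Equilibrium-tide limit}\label{sec3}
Fix $N\ge2$ stars $z_1,\dots,z_N$ and constant vectors $\Omega_1,\dots,\Omega_N\in\R^3$. The objects of Section \ref{sec2} attached to $z_i$ carry the index $i$. With $L_l$ the Legendre polynomials, define the harmonic polynomials
\[V_{i,l}(y)=\sum_{j\ne i}\frac{m_j|y|^l}{|q_j-q_i|^{l+1}}L_l\big(\cos\angle(y,q_j-q_i)\big),\qquad Q_i(y)=\tfrac16\big(|\Omega_i|^2|y|^2-3(\Omega_i\cdot y)^2\big).\]
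They describe the tidal field and the centrifugal field:
\begin{equation}\label{expand}
\sum_{j\neq i}\frac{m_j}{|y+(q_i-q_j)/\ep|}=\sum_{l\ge0}\ep^{l+1}V_{i,l}(y),\qquad\tfrac12|\Omega_i\times y|^2=Q_i(y)+\tfrac13|\Omega_i|^2|y|^2 .
\end{equation}
The corrections in \eqref{ET} are
\begin{equation}\label{W}
W^{(2)}=\sum_i\sum_{j\ne i}m_jk_{i,2}R_i^5\,\frac{(2Q_i+V_{i,2})(q_j-q_i)}{|q_j-q_i|^5},\qquad
W^{(3)}=\sum_i\sum_{j\ne i}m_jk_{i,3}R_i^7\,\frac{V_{i,3}(q_j-q_i)}{|q_j-q_i|^7}.
\end{equation}
Fix initial values $q(0),\dot q(0)$ and a time $T$ such that the Newtonian solution, that of \eqref{ET} with $\ep=0$, satisfies $|q_i-q_j|\ge2d>0$ on $[0,T]$. From now on $\ep$ is small and $q$ is the solution of \eqref{ET} with these initial values. It is $O(\ep^5)$-close to the Newtonian solution in $C^2([0,T])$, so $|q_i-q_j|\ge d$.

We first complete $q$ to an approximate solution of \eqref{EP}. Let
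\[X_i=q_i/\ep,\qquad y_i=x-X_i(t),\qquad R_*=2\max_iR_i,\qquad B_i(t)=\{|y_i|<R_*\},\]
and let $\cO(t)$ be the complement of $\bigcup_iB_i(t)$. Fix smooth radial cut-offs $\chi$ and $\theta$ with values in $[0,1]$. The first equals one for $r\le R_*$ and zero for $r\ge2R_*$, and it is the one used in \eqref{Xi}. The second equals one for $r\le d/8$ and zero for $r\ge d/4$. Set $\theta_i=\theta(\ep y_i)$ and
\[P_i=Q_i+V_{i,2}+\ep V_{i,3}+\ep^2V_{i,4},\qquad P_i^\sharp=\big(\partial_t+(\Omega_i\times y)\cdot\nabla\big)P_i,\qquad\zeta_i=\zeta_i[P_i]+\tfrac13|\Omega_i|^2\zeta_i^0 .\]
Like $P_i$, the polynomial $P_i^\sharp$ is harmonic and contains only the degrees $2,3,4$. The approximate solution is
\begin{equation}\label{approx}
\begin{aligned}
\bar z&=\sum_i\theta_i\,\big(U[\sigma_i]+\eta\chi\zeta_i\big)(y_i)-\Lambda,&\Lambda&=\lambda_1+\sum_i(\lambda_i-\lambda_1)\theta_i,\\
\bar u&=\sum_i\theta_i\,\big(\dot X_i+\chi(y_i)\,\Omega_i\times y_i+\eta\,\Xi_i[P_i^\sharp](y_i)\big),\qquad&\bar\rho&=F(\bar z),\qquad\bar U=U[\bar\rho].
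\end{aligned}
\end{equation}
All these functions are of class $C^1$. On $B_i$ one has $\bar z=z_i+\eta\zeta_i$, while on $\cO$ one has $\bar z\le-c<0$ and $\bar\rho=0$.

Given a dissipative weak solution, write $f=\rho-\bar\rho$ and $w=u-\bar u$. The relative energy $\Phi$ and its positive part $\Psi$ are
\[\Psi=\int\tfrac\eta2\rho|w|^2+h(\rho|\bar z)\,dx+\tfrac13|\cR|,\qquad\Phi=\Psi-\tfrac12\|f\|_*^2 .\]
We denote by $\Psi_0$ and $\Phi_0$ their values on the initial data, with $\cR=0$. The mass, centre and velocity of the $i$-th star are
\[M_i=\int\theta_i\rho\,dx,\qquad q_i^\rho=\frac\ep{M_i}\int\theta_i\rho\,x\,dx,\qquad v_i^\rho=\frac\ep{M_i}\int\theta_i\rho u\,dx .\]
We require that they match at the initial time:
\begin{equation}\label{match}
M_i(0)=m_i,\qquad q_i^\rho(0)=q_i(0),\qquad v_i^\rho(0)=\dot q_i(0).
\end{equation}
A solution is \emph{detached} if, for a.e.\ $t$, both $\rho(t)$ and $\cR(t)$ vanish on the shells $\{d/8<\ep|y_i|<d/4\}$. Finally, let
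\begin{equation}\label{delta}
\delta=\Psi_0+\sup_{0\le t\le T}\sum_i(\lambda_i-\lambda_1)\big(M_i(t)-m_i\big).
\end{equation}
The last term is the binding energy released by exchange of mass. Under \eqref{match}, \emph{one has $\delta=\Psi_0$ if the stars are identical, and also if the solution is detached.}

\begin{theorem}\label{main}
Assume \eqref{pressure}. There are $\ep_0,C>0$ such that, for $\ep<\ep_0$, every dissipative weak solution of \eqref{EP} on $[0,T]$ with \eqref{match} and $\delta\le\ep^5$ satisfies
\begin{equation}\label{main1}
\Psi(t)\le C(\ep^9+\delta)\quad\text{for a.e. }t\in[0,T],
\end{equation}
and, for every $i$,
\begin{equation}\label{main2}
\sup_{[0,T]}\big(|q_i^\rho-q_i|+|v_i^\rho-\dot q_i|\big)\le C\big(\ep^8+\ep^{-1}\delta\big).
\end{equation}
If the solution is detached, the right-hand side of \eqref{main2} can be replaced by $C(\ep^8+\ep^{7/2}\delta^{1/2}+\delta)$.
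\end{theorem}

\begin{remark}\label{data}
Let the initial velocity be the rigid motion $u_0=\dot X_i(0)+\Omega_i\times y_i$ on each $B_i$. It contributes $O(\eta^3)=O(\ep^9)$ to $\Psi_0$. There are two natural choices of density.

(a) \emph{Tidally relaxed stars.} By \eqref{rem} below, the mass and first moment of $\bar\rho(0)$ on $B_i$ are $m_i+O(\eta^2)$ and $O(\eta^2)$. Add a smooth correction of size $O(\eta^2)$, supported in $\{|y_i|<R_i/2\}$, so that \eqref{match} holds. Then $\Psi_0\lesssim\ep^9$. For identical stars, Proposition \ref{exist} provides solutions with these data, and all of them follow \eqref{ET} up to $O(\ep^8)$.

(b) \emph{Spherical stars.} If $\rho_0=\sum_i\sigma_i(y_i)$, then \eqref{match} holds and $\Psi_0\lesssim\ep^6$. Detached solutions with these data follow \eqref{ET} up to $O(\ep^6)$, so they too exhibit the correction $\ep^5W^{(2)}$.
\end{remark}

The next five subsections contain the proof of Theorem \ref{main}. We record first some consequences of \eqref{hlow}:
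\begin{equation}\label{basic}
\int_\cO\rho+p(\rho)+\rho^\gamma\,dx\lesssim\Psi,\qquad\|f\|_{L^1}\lesssim\Psi^{1/2}+\Psi,\qquad\|f\|_*^2\lesssim\|f\|^2_{L^{6/5}}\lesssim\Psi+\Psi^{5/3}.
\end{equation}
The second bound at $t=0$ shows that the total mass is $O(1)$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{basicw}
\int\rho|w|\,dx\lesssim\eta^{-1/2}\Psi^{1/2},\qquad\int_\cO\rho|w|\,dx\lesssim\eta^{-1/2}\Psi .
\end{equation}

\subsection{Errors of the approximate solution}
Let $D_t=\partial_t+\bar u\cdot\nabla$, and define
\[\bar e_1=D_t\bar z,\qquad\bar e_2=\eta D_t\bar u+\nabla(\bar z+\Lambda-\bar U),\qquad\rho_i^*=(\sigma_i+\eta\varpi_i\zeta_i)(y_i),\qquad r_i=\bar\rho\,1_{B_i}-\rho_i^* .\]
The function $\varpi_i\zeta_i$ has zero mass and zero first moment.

\begin{lemma}\label{errors}
The functions $\bar z$, $\nabla\bar u$ and $D_t\Lambda$ are $O(1)$, and $\nabla\cdot\bar u=D_t\Lambda=0$ on each $B_i$. Moreover,
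\begin{gather}
\|r_i\|_{L^1}+\|\nabla U[r_i]\|_{L^\infty}\lesssim\eta^2,\label{rem}\\
|\bar e_1|+|\bar e_2|\lesssim\ep^6\ \text{ on }B_i,\qquad|\bar e_1|\lesssim1,\quad|\bar e_2|\lesssim\ep^2\ \text{ on }\cO.\label{err}
\end{gather}
\end{lemma}
\begin{proof}
The first assertions follow from \eqref{Xi} and \eqref{approx}, since $\dot X_i=O(1/\ep)$ and $\nabla\theta_i=O(\ep)$.

By \eqref{F2}, $|r_i|\lesssim\eta^2|z_i(y_i)|^{\alpha-1}$ on $B_i$. As $z_i'(R_i)\neq0$, this majorant is radial and belongs to $L^s(dr)$ for some $s>1$. The integral of $|y-y'|^{-2}$ over the sphere $|y'|=r\le R_*$ is at most $C(1+\log_+(1/|r-|y||))$. H\"older's inequality in $r$ now gives \eqref{rem}.

On $B_i$ we work in the variable $y=y_i$. Since $h_l$ and $\zeta_i^0$ are radial, $(\partial_t+(\Omega_i\times y)\cdot\nabla)\zeta_i=\zeta_i[P_i^\sharp]$. Hence, by \eqref{Xi},
\[\bar e_1=\eta\zeta_i[P_i^\sharp]+\eta\,\Xi_i[P_i^\sharp]\cdot\nabla(z_i+\eta\zeta_i)=\eta^2\,\Xi_i[P_i^\sharp]\cdot\nabla\zeta_i=O(\ep^6).\]
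For $\bar e_2$ we use three expansions:
\begin{align*}
\eta D_t\bar u&=\ep^2\nabla V_{i,1}-\tfrac\eta2\nabla|\Omega_i\times y|^2+O(\ep^6),\\
\nabla(\bar z+\Lambda)&=\nabla U[\rho_i^*]+\tfrac\eta2\nabla|\Omega_i\times y|^2+\sum_{l=2}^4\ep^{l+1}\nabla V_{i,l},\\
\nabla\bar U&=\nabla U[\rho_i^*]+\sum_{l=1}^4\ep^{l+1}\nabla V_{i,l}+O(\ep^6).
\end{align*}
The first holds because $\ddot q_i=\nabla V_{i,1}+O(\ep^5)$. The second follows from \eqref{response}, \eqref{monopole} and \eqref{expand}. The third follows from \eqref{expand}, \eqref{rem} and Newton's theorem, because for $j\ne i$ the field of $\eta\varpi_j\zeta_j$ on $B_i$ is $O(\eta\ep^4)$. Together they give $\bar e_2=O(\ep^6)$.

Consider next the part of $\cO$ where $\ep|y_i|\le d/8$ for some $i$. There $\bar e_1=O(1)$ and $\eta D_t\bar u=\eta\ddot X_i+O(\eta)=O(\ep^2)$. Both $\nabla(\bar z+\Lambda)$ and $\nabla\bar U$ equal $\nabla U[\sigma_i](y_i)+O(\ep^2)$.

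In the rest of $\cO$ one has $\bar z+\Lambda=\sum_i\theta_im_i/|y_i|$ and $\bar u=\sum_i\theta_i\dot X_i$. Thus $\partial_t\bar z=O(1)$, $\nabla\bar z=O(\ep)$, and $\bar u$, $D_t\bar u$ are $O(1/\ep)$, while $\nabla(\bar z+\Lambda)$ and $\nabla\bar U$ are $O(\ep^2)$. This proves \eqref{err}.
\end{proof}

\subsection{Relative energy inequality}
We shall use the following identity, valid for $\varphi\in C^1_c$ by bilinearity:
\begin{equation}\label{split}
\tfrac12\cB(\rho,\rho;\varphi)=\tfrac12\cB(f,f;\varphi)+\int\varphi\cdot\big(\rho\nabla\bar U+\bar\rho\nabla U[f]\big)\,dx .
\end{equation}

\begin{proposition}\label{REI}
For a.e.\ $t\in[0,T]$,
\[\Phi(t)\le\delta+C\int_0^t\big(\Psi+\|f\|_*^2+\ep^9\big)\,ds .\]
\end{proposition}
\begin{proof}
Expanding the definition of $\Phi$ gives
\[\Phi=\mathcal E+\tfrac13|\cR|-\eta\int\rho u\cdot\bar u+\int\rho\big(\tfrac\eta2|\bar u|^2-\bar z+\bar U\big)+\int G(\bar z)-\tfrac12\|\bar\rho\|_*^2 .\]
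Apply \eqref{energy}, then \eqref{mom} with $\varphi=\bar u$, and \eqref{mass} with $\psi=\frac\eta2|\bar u|^2-\bar z+\bar U$. Writing $\partial_t+u\cdot\nabla=D_t+w\cdot\nabla$, we obtain $\Phi(t)\le\Phi_0+\int_0^t(J_1+J_2+J_3+J_4)\,ds$, where
\begin{align*}
J_1&=-\int\eta\rho\nabla\bar u:w\otimes w-\int\nabla\bar u:d\cR,&
J_2&=-\int\rho w\cdot\bar e_2+\int\rho w\cdot\nabla\Lambda,\\
J_3&=-\int p(\rho)\nabla\cdot\bar u-\int\rho\bar e_1+\frac d{dt}\int G(\bar z),&
J_4&=-\tfrac12\cB(\rho,\rho;\bar u)+\int\rho D_t\bar U-\int\bar U\partial_t\bar\rho .
\end{align*}
Clearly $|J_1|\lesssim\Psi$. By \eqref{err} and \eqref{basicw},
\[\int\rho|w||\bar e_2|\lesssim\ep^{9/2}\Psi^{1/2}+\ep^{1/2}\Psi\lesssim\Psi+\ep^9 .\]
Taking $\psi=\Lambda$ in \eqref{mass} gives
\[\int_0^t\!\!\int\rho w\cdot\nabla\Lambda=\sum_i(\lambda_i-\lambda_1)\big(M_i(t)-m_i\big)-\int_0^t\!\!\int_\cO\rho D_t\Lambda .\]
The last term is $O(\int_0^t\Psi)$. The sum, added to $\Phi_0\le\Psi_0$, is at most $\delta$.

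Since $\nabla\cdot\bar u=0$ on the support of $\bar\rho$, we have
\[\frac d{dt}\int G(\bar z)=\int\bar\rho\,\bar e_1,\qquad\partial_t\bar\rho+\nabla\cdot(\bar\rho\bar u)=F'(\bar z)\bar e_1 .\]
The first identity, \eqref{basic} and \eqref{err} give
\[J_3=-\int_\cO p(\rho)\nabla\cdot\bar u-\int f\bar e_1\lesssim\Psi+\ep^6\Psi^{1/2}.\]
The second identity, \eqref{split} and the symmetry $\int\rho\,\partial_t\bar U=\int U[\rho]\partial_t\bar\rho$ give
\[J_4=-\tfrac12\cB(f,f;\bar u)+\int U[f]F'(\bar z)\bar e_1\lesssim\|f\|_*^2+\ep^6\|f\|_*,\]
where we used \eqref{stress}. Young's inequality completes the proof.
\end{proof}

\subsection{Coercivity}
Introduce the moments
\[a_i=\int\theta_i\rho\,y_i\,dx,\qquad b_i=\int\theta_i\rho\,(u-\dot X_i)\,dx .\]
Thus $q_i^\rho-q_i=\ep a_i/M_i$ and $v_i^\rho-\dot q_i=\ep b_i/M_i$, and $a_i(0)=b_i(0)=0$.

\begin{lemma}\label{coercive}
If $\ep$ is small, then at a.e.\ time at which $\|f\|_*^2\le\ep^4$,
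\[\Psi\le C\Phi+C\sum_i\big(|M_i-m_i|^2+|a_i|^2\big)+C\ep^{-2}\Psi^2+C\ep^{12}.\]
Here the first two constants are positive, so the right-hand side is increasing in $\Phi$.
\end{lemma}
\begin{proof}
Let $\phi=U[f]$. Let $\ell_i$ be the projection of $\phi$ onto the affine functions in $L^2(\varpi_i(y_i)\,dx)$, and set $\psi=\phi-\sum_i\chi(y_i)\ell_i$. The coefficients of $\ell_i$ in the variable $y_i$, and the norm $\|\psi\|_{L^6}$, are $O(\|f\|_*)$. Hence
\begin{equation}\label{c1}
\int f\psi\ge\|f\|_*^2-C\mathfrak m\|f\|_*,\qquad\mathfrak m=\sum_i\Big(\Big|\int\chi(y_i)f\Big|+\Big|\int\chi(y_i)y_if\Big|\Big).
\end{equation}
By \eqref{basic} and \eqref{rem},
\begin{equation}\label{c2}
\mathfrak m\lesssim\sum_i\big(|M_i-m_i|+|a_i|\big)+\ep^{-1}\Psi+\eta^2 .
\end{equation}

Let $g=\sum_i\varpi_i(y_i)\psi$ and $S=\int g\psi$. By orthogonality, $S=\int g\phi\le\|g\|_*\|f\|_*$. Lemma \ref{gap} applies to each summand of $g$, and the supports of the summands are at distance $\gtrsim1/\ep$. Therefore $\|g\|_*^2\le(\max_i\kappa_i+C\ep)S$. It follows that
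\[S\le\kappa_0\|f\|_*^2\qquad\text{for a fixed }\kappa_0<1 .\]

Put $A=1/\kappa_0>1$. The inequality $h(\rho|\bar z+A\psi)\ge0$ can be written as
\[Af\psi\le h(\rho|\bar z)+\big[G(\bar z+A\psi)-G(\bar z)-F(\bar z)A\psi\big].\]
On $\cO$ the bracket vanishes unless $|\psi|\ge c/A$, and $G(z)\lesssim z^2+z^4$; so there it is $O(|\psi|^6)$. On $B_i$, Taylor's formula and \eqref{F1} bound it by
\[\tfrac12A^2\varpi_i\psi^2+C\psi^2\big(\eta^\alpha+|\psi|^\alpha+\psi^2\big).\]
Since $\|\psi\|_{L^6}\lesssim\|f\|_*\le\ep^2$, integration gives
\[A\int f\psi\le\int h(\rho|\bar z)+\big(\tfrac A2+C\ep^{2\alpha}\big)\|f\|_*^2 .\]
Combine this with \eqref{c1} and use $A>1$. For small $\ep$ we find a fixed $\kappa_1<1$ such that $\frac12\|f\|_*^2\le\kappa_1\Psi+C\mathfrak m^2$. Thus $(1-\kappa_1)\Psi\le\Phi+C\mathfrak m^2$, and \eqref{c2} concludes the proof.
\end{proof}

\subsection{Bounds for the centres of mass}
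Let $\mathcal P$ be the set of harmonic polynomials $P(t,y)$ that contain only the degrees $2$ and $3$, and whose coefficients have norm at most one in $C^1([0,T])$. The accumulated effect of the unresolved multipoles is measured by
\[\cA(t)=\max_j\,\sup_{P\in\mathcal P}\,\sup_{\tau\le t}\Big|\int_0^\tau\!\!\int_{B_j}f\,P(s,y_j)\,dx\,ds\Big| .\]
Set $\beta=0$ if the solution is detached, and $\beta=1$ otherwise.

\begin{lemma}\label{centres}
Suppose that $\Psi\lesssim\ep^4$ a.e.\ on $[0,t_*]$. Then for $t\le t_*$,
\[|M_i(t)-m_i|\lesssim\beta\ep^{-1/2}\int_0^t\Psi\,ds,\qquad|a_i(t)|+|b_i(t)|\lesssim\big(\beta\ep^{-2}+\ep^{-1}\big)\int_0^t\Psi\,ds+\ep\cA(t)+\ep^7 .\]
\end{lemma}
\begin{proof}
\emph{Step 1: the balance laws.} Test \eqref{mass} with $\theta_i$ and $\theta_iy_i$, and test \eqref{mom} with $\theta_ic$ for $c\in\R^3$. Since $\partial_t\theta_i=-\dot X_i\cdot\nabla\theta_i$, we get, with $w_i=u-\dot X_i$,
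\begin{gather*}
\dot M_i=\int\rho w_i\cdot\nabla\theta_i,\qquad\dot a_i=b_i+\int\rho\,y_i\,(w_i\cdot\nabla\theta_i),\\
\eta\dot b_i=\mathbf F_i-\ep^2M_i\ddot q_i+\int\big(\eta\rho\,w_i\otimes w_i+p(\rho)I\big)\nabla\theta_i+\int d\cR\,\nabla\theta_i,
\end{gather*}
where $\mathbf F_i\cdot c=\frac12\cB(\rho,\rho;\theta_ic)$. The integrals containing $\nabla\theta_i$ vanish for a detached solution. In general they are taken over $\cO$, and $|w_i|\le|w|+C/\ep$. So \eqref{basic} and \eqref{basicw} give
\begin{equation}\label{odes}
|\dot M_i|\lesssim\beta\ep^{-1/2}\Psi,\qquad|\dot a_i-b_i|\lesssim\beta\ep^{-3/2}\Psi,\qquad|\eta\dot b_i-\mathbf F_i+\ep^2M_i\ddot q_i|\lesssim\beta\ep\Psi .
\end{equation}
This proves the bound for $M_i$.

\emph{Step 2: the gas outside the stars.} Write $\rho=\sum_j\rho_j+\rho_\cO$, with $\rho_j=\rho1_{B_j}$. If $x\in B_j$ and $\theta_i(x)\ne\theta_i(x')$, then $|x-x'|\gtrsim1/\ep$. Hence, for $|c|=1$, $\cB(\rho_j,\rho_\cO;\theta_ic)=O(\ep^2\Psi)$. By \eqref{stress} and \eqref{basic},
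\[|\cB(\rho_\cO,\rho_\cO;\theta_ic)|\lesssim\ep\|\rho_\cO\|_{L^{6/5}}^2\lesssim\ep\Psi^{5/3}\lesssim\ep^2\Psi .\]
With the notation $I(g,g')=\iint g(x)g'(x')\Gamma(x-x')$, it follows that
\begin{equation}\label{force1}
\mathbf F_i=\sum_{j\ne i}I(\rho_i,\rho_j)+O(\ep^2\Psi).
\end{equation}

\emph{Step 3: the force between equilibrium tides.} By \eqref{love}, the bulge of the $j$-th star creates the potential $\eta U[\varpi_j\zeta_j](x/\ep)=\ep\,\mathcal U_j(x)+O(\ep^{10})$ for $|x|\gtrsim1$. The same holds for the gradient in $x$. Here
\[\mathcal U_j(x)=2\ep^5k_{j,2}R_j^5\frac{(Q_j+V_{j,2})(x)}{|x|^5}+2\ep^7k_{j,3}R_j^7\frac{V_{j,3}(x)}{|x|^7}.\]
Two bulges have no mass or first moment, so they attract each other with a force $O(\eta^2\ep^6)$. By the mean value property,
\[I(\rho_i^*,\rho_j^*)=\ep^2\big[m_im_j\Gamma(q_i-q_j)+m_i\nabla\mathcal U_j(q_i-q_j)-m_j\nabla\mathcal U_i(q_j-q_i)\big]+O(\ep^{11}).\]
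The sum of the brackets over $j\neq i$ is $\nabla_{q_i}W_\ep$. Indeed, the tidal part of \eqref{W} that belongs to the $n$-th star is a multiple of
\[\sum_{j,k\ne n}m_jm_k\,\frac{L_l\big(\cos\angle(q_j-q_n,q_k-q_n)\big)}{|q_j-q_n|^{l+1}|q_k-q_n|^{l+1}} .\]
This is symmetric in $j$ and $k$, so its derivative is twice the derivative taken with $V_{n,l}$ frozen. Thus \eqref{ET} gives
\begin{equation}\label{force2}
\sum_{j\ne i}I(\rho_i^*,\rho_j^*)=\ep^2m_i\ddot q_i+O(\ep^{11}).
\end{equation}

\emph{Step 4: the remaining multipoles.} Let $g_j=\rho_j-\rho_j^*=f1_{B_j}+r_j$. By \eqref{basic} and \eqref{rem},
\[\|g_j\|_{L^1}\lesssim\Psi^{1/2}+\ep^6,\qquad\int g_j=M_j-m_j+O(\Psi),\qquad\int g_jy_j=a_j+O(\ep^{-1}\Psi).\]
We have
\[I(\rho_i,\rho_j)-I(\rho_i^*,\rho_j^*)=\int g_i\nabla U[\rho_j^*]-\int g_j\nabla U[\rho_i^*]+I(g_i,g_j),\]
and the last term is $O(\ep^2\Psi+\ep^{14})$. On $B_i$, Taylor's formula gives
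\[\nabla U[\rho_j^*]=m_j\Gamma(x-X_j)+O(\ep^7)=\sum_{l=0}^3\ep^{l+2}\,\Gamma_l(t,y_i)+O(\ep^6).\]
The components of $\Gamma_l$ are harmonic polynomials, homogeneous of degree $l$, with coefficients bounded in $C^1([0,T])$. The same expansion holds with $i$ and $j$ exchanged. Note that $\ep^6\|g_j\|_{L^1}+\ep^4\|r_j\|_{L^1}\lesssim\ep^2\Psi+\ep^{10}$. Together with \eqref{force1} and \eqref{force2}, this yields
\[\mathbf F_i-\ep^2M_i\ddot q_i=\ep^4\sum_j\int_{B_j}f\,\mathbf P_{ij}(t,y_j)\,dx+O\Big(\sum_j\big(\ep^2|M_j-m_j|+\ep^3|a_j|\big)+\ep^2\Psi+\ep^{10}\Big),\]
where the components of $\mathbf P_{ij}$ lie in a fixed multiple of $\mathcal P$.

Insert this in \eqref{odes}, divide by $\eta$ and integrate in time. Using the bound for $M_j$, we find that $Z=\sum_i(|a_i|+|b_i|)$ satisfies
\[Z(t)\lesssim\int_0^tZ\,ds+\big(\beta\ep^{-2}+\ep^{-1}\big)\int_0^t\Psi\,ds+\ep\cA(t)+\ep^7 .\]
Gronwall's inequality completes the proof.
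\end{proof}

The direct bound $\cA(t)\lesssim\int_0^t\|f\|_{L^1}\,ds$ is enough to close the energy estimate, but it does not give \eqref{main2}. The next lemma improves it by using the small inertia of the gas.

\begin{lemma}\label{average}
If $\Psi_0\le\Delta$ and $\Psi\le\Delta\le1$ a.e.\ on $[0,T]$, then $\cA(T)\lesssim\eta^{1/2}\Delta^{1/2}+\Delta+\eta^2$.
\end{lemma}
\begin{proof}
Fix $j$ and $P\in\mathcal P$. Let $\zeta=\zeta_j[P](y_j)$ and $\varphi=\Xi_j[P](y_j)$. The field $\varphi$ is divergence-free and supported in $\{|y_j|\le2R_*\}$, where $\nabla\Lambda=0$. The functions $\varphi$, $\nabla\varphi$ and $D_t\varphi$ are $O(1)$. We write $\simeq$ for equality up to $O(\eta^{1/2}\Delta^{1/2}+\Delta+\eta^2)$.

Subtract \eqref{mass}, tested with $\eta\bar u\cdot\varphi$, from \eqref{mom}. This gives, for a.e.\ time,
\[\frac d{dt}\,\eta\int\rho w\cdot\varphi=\eta\int\rho w\cdot(D_t+w\cdot\nabla)\varphi-\eta\int\rho\varphi\cdot(D_t+w\cdot\nabla)\bar u+\int\nabla\varphi:d\cR+\tfrac12\cB(\rho,\rho;\varphi).\]
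Use \eqref{basicw}, the identity $\eta D_t\bar u=\bar e_2-\nabla\bar z+\nabla\bar U$ on the support of $\varphi$, and \eqref{err}, \eqref{split}, \eqref{stress}. We obtain
\[\frac d{dt}\,\eta\int\rho w\cdot\varphi\simeq\int\rho\,\varphi\cdot\nabla\bar z+\int\bar\rho\,\varphi\cdot\nabla U[f].\]
In the first term, $\int\bar\rho\,\varphi\cdot\nabla\bar z=\int\varphi\cdot\nabla G(\bar z)=0$. Moreover $\varphi\cdot\nabla\bar z=-\chi\zeta+O(\eta)$ by \eqref{Xi}. Hence, by \eqref{basic},
\[\int\rho\,\varphi\cdot\nabla\bar z=\int f\,\varphi\cdot\nabla\bar z\simeq-\int_{B_j}f\zeta .\]
In the second term, $\bar\rho=\sigma_j+O(\eta)$ on the support of $\varphi$, and $\nabla\cdot(\sigma_j\varphi)=-\varpi_j\zeta$. Hence
\[\int\bar\rho\,\varphi\cdot\nabla U[f]\simeq\int\varpi_j\zeta\,U[f]=\int f\,U[\varpi_j\zeta]\simeq\int_{B_j}f\,(\zeta-P).\]
The last step uses \eqref{response}, and the fact that $U[\varpi_j\zeta]$ is $O(1)$ on $\cO$ and $O(\ep^3)$ on the other balls. Adding the two terms gives
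\[\int_{B_j}fP\simeq-\frac d{dt}\,\eta\int\rho w\cdot\varphi .\]
We integrate in time. By \eqref{basicw} and weak continuity, the boundary terms are $O(\eta^{1/2}\Delta^{1/2})$.
\end{proof}

\subsection{Bounds for the relative energy}
We now prove Theorem \ref{main}. The function $t\mapsto\|f(t)\|_*$ is continuous, and $\|f(0)\|_*^2\lesssim\Psi_0\le\ep^5$. Let $t_*\in(0,T]$ be the largest time such that $\|f\|_*^2\le\ep^4$ on $[0,t_*]$, and put
\[Y(t)=\delta+\ep^9+\int_0^t\Psi\,ds .\]
Since $\Psi=\Phi+\frac12\|f\|_*^2$, Proposition \ref{REI} and Gronwall's inequality give $\Psi\lesssim\ep^4$ and $Y\lesssim\ep^4$ on $[0,t_*]$. On this interval \eqref{basic} then gives $\|f\|_*^2\lesssim\Psi$ and $\cA\lesssim Y^{1/2}$. Proposition \ref{REI} and Lemma \ref{centres} imply
\[\Phi\le CY,\qquad|M_i-m_i|+|a_i|\lesssim\ep^{-2}Y+\ep Y^{1/2}+\ep^7\lesssim Y^{1/2}.\]
By Lemma \ref{coercive}, $\Psi\lesssim Y+\ep^2\Psi$, so that $\Psi\lesssim Y$ for small $\ep$. Gronwall's inequality yields $\Psi\lesssim\delta+\ep^9$ a.e.\ on $[0,t_*]$. In particular $\|f\|_*^2\lesssim\ep^5$ on $[0,t_*]$, which by continuity forces $t_*=T$. This proves \eqref{main1}.

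Now apply Lemmas \ref{centres} and \ref{average} with $\Delta=C(\delta+\ep^9)$. We get $M_i\ge m_i/2$ and
\[|q_i^\rho-q_i|+|v_i^\rho-\dot q_i|\lesssim\ep\big(|a_i|+|b_i|\big)\lesssim\beta\ep^{-1}\Delta+\Delta+\ep^{7/2}\Delta^{1/2}+\ep^8 .\]
For $\beta=0$ this is the estimate for detached solutions. For $\beta=1$ it gives \eqref{main2}, because $2\ep^{7/2}\Delta^{1/2}\le\ep^{-1}\Delta+\ep^8$. \qed

\section{Apsidal motion}\label{sec4}
Let $N=2$ and $M=m_1+m_2$. For a relative position $s$ and a relative velocity $v$, the eccentricity vector is
\[\mathbf e(s,v)=\frac{v\times(s\times v)}M-\frac s{|s|}.\]
Along a Kepler ellipse it is constant, has length $e$ and points to the periastron. For a fluid solution we set $\mathbf e^\rho=\mathbf e(q_1^\rho-q_2^\rho,\,v_1^\rho-v_2^\rho)$.

Suppose that the Newtonian orbit with data $q(0),\dot q(0)$ is an ellipse with semi-major axis $\mathsf a$, eccentricity $e<1$ and period $T$. Let $\nu$ be the unit vector along its angular momentum, and let $\Omega_1$ and $\Omega_2$ be parallel to $\nu$.

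\begin{theorem}\label{apsidal}
Assume \eqref{pressure}, and let $\Delta\omega$ be given by \eqref{CS}. Every dissipative weak solution with \eqref{match} and $\delta\lesssim\ep^8$ satisfies, as $\ep\to0$,
\[\mathbf e^\rho(T)=\mathbf e^\rho(0)+\Delta\omega\;\nu\times\mathbf e^\rho(0)+O(\ep^7).\]
For detached solutions with \eqref{match} and $\delta\lesssim\ep^6$, the same holds with error $O(\ep^6)$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} it suffices to prove the first formula for the solution $q$ of \eqref{ET}. Let $s=q_1-q_2$, $r=|s|$ and $\hat s=s/r$. By reflection symmetry, $s$ stays in the plane orthogonal to $\nu$. In this plane \eqref{W} reduces to
\[W^{(2)}=\sum_ik_{i,2}R_i^5\Big(\frac{m_{3-i}^2}{r^6}+\frac{m_{3-i}|\Omega_i|^2}{3r^3}\Big).\]
Therefore
\begin{gather*}
\ddot s=-M\Big(\frac1{r^2}+\frac{6\ep^5A_1}{r^7}+\frac{\ep^5A_2}{r^4}\Big)\hat s+O(\ep^7),\\
A_1=\sum_ik_{i,2}R_i^5\frac{m_{3-i}}{m_i},\qquad A_2=\sum_ik_{i,2}R_i^5\frac{|\Omega_i|^2}{m_i}.
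\end{gather*}
Let $\vartheta$ be the polar angle of $s$, so that $s\times\dot s=r^2\dot\vartheta\,\nu$. Differentiating $\mathbf e(s,\dot s)$ gives
\[\dot{\mathbf e}=\ep^5\big(6A_1r^{-5}+A_2r^{-2}\big)\dot\vartheta\;\nu\times\hat s+O(\ep^7).\]
With an error $O(\ep^{10})$ we may integrate the main term along the Newtonian ellipse $r=\mathsf a(1-e^2)/(1+e\cos\vartheta)$, measuring $\vartheta$ from the periastron. The component odd in $\vartheta$ integrates to zero, and
\[\int_0^{2\pi}(1+e\cos\vartheta)^5\cos\vartheta\,d\vartheta=5\pi e\big(1+\tfrac32e^2+\tfrac18e^4\big),\qquad\int_0^{2\pi}(1+e\cos\vartheta)^2\cos\vartheta\,d\vartheta=2\pi e .\]
Hence
\[\mathbf e(T)-\mathbf e(0)=2\pi\ep^5\bigg[\frac{15A_1\big(1+\frac32e^2+\frac18e^4\big)}{\mathsf a^5(1-e^2)^5}+\frac{A_2}{\mathsf a^2(1-e^2)^2}\bigg]\nu\times\mathbf e(0)+O(\ep^7),\]
and the coefficient of $\nu\times\mathbf e(0)$ is \eqref{CS}.
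\end{proof}

\begin{remark}
By Theorem \ref{main}, all solutions with \eqref{match} and $\delta\lesssim\ep^6$ follow the point-mass orbits up to $O(\ep^5)$. Since $k_{i,2}>0$, Theorem \ref{apsidal} shows that the exponent $5$ is optimal. Indeed, take two identical stars on an eccentric orbit, with the data of Remark \ref{data}(a). Then every dissipative weak solution departs from the Kepler motion by an amount of exact order $\ep^5$ within one revolution.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} Alves, N. J., \& Tzavaras, A. E.: Zero-electron-mass and quasi-neutral limits for bipolar Euler-Poisson systems. arXiv preprint (2023)

\bibitem{BFH} Breit, D., Feireisl, E., \& Hofmanov\'a, M.: Solution semiflow to the isentropic Euler system. Archive for Rational Mechanics and Analysis, 235 (2020)

\bibitem{Chen} Chen, H.: Existence for stable rotating star-planet systems. arXiv:2602.02761 (2026)

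\bibitem{Cowling} Cowling, T. G.: On the motion of the apsidal line in close binary systems. Monthly Notices of the Royal Astronomical Society, 98, 734 (1938)

\bibitem{Damour} Damour, T.: The problem of motion in Newtonian and Einsteinian gravity. In: Three Hundred Years of Gravitation. Cambridge University Press (1987)

\bibitem{EKH} Eggleton, P. P., Kiseleva, L. G., \& Hut, P.: The equilibrium tide model for tidal friction. The Astrophysical Journal, 499, 853 (1998)

\bibitem{FTY} Fr\"ohlich, J., Tsai, T.-P., \& Yau, H.-T.: On the point-particle (Newtonian) limit of the non-linear Hartree equation. Communications in Mathematical Physics, 225 (2002)

\bibitem{LWZ} Lin, Z., Wang, Y., \& Zhu, H.: Nonlinear stability of non-rotating gaseous stars. arXiv:2305.07088 (2023)

\bibitem{LZ} Lin, Z., \& Zeng, C.: Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars. Communications on Pure and Applied Mathematics, 75 (2022)

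\bibitem{LXZ} Luo, T., Xin, Z., \& Zeng, H.: Well-posedness for the motion of physical vacuum of the three-dimensional compressible Euler equations with or without self-gravitation. Archive for Rational Mechanics and Analysis, 213 (2014)

\bibitem{McCann} McCann, R. J.: Stable rotating binary stars and fluid in a tube. Houston Journal of Mathematics, 32 (2006)

\bibitem{MS} Miao, S., \& Shahshahani, S.: On tidal energy in Newtonian two-body motion. arXiv:1708.04307 (2017)

\bibitem{Ogilvie} Ogilvie, G. I.: Tidal dissipation in stars and giant planets. Annual Review of Astronomy and Astrophysics, 52 (2014)

\bibitem{Parmeshwar} Parmeshwar, S.: Global existence for the $N$ body Euler-Poisson system. arXiv:1910.08600 (2019)

\bibitem{RR} Ramming, T., \& Rein, G.: Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the nonrelativistic and relativistic case: a simple proof for finite extension. SIAM Journal on Mathematical Analysis, 45 (2013)

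\bibitem{Rein} Rein, G.: Non-linear stability of gaseous stars. Archive for Rational Mechanics and Analysis, 168 (2003)

\bibitem{SW} Smeyers, P., \& Willems, B.: On the apsidal motion in close binaries due to the tidal deformations of the components. Astronomy \& Astrophysics, 373, 173-180 (2001)

\bibitem{Sterne} Sterne, T. E.: Apsidal motion in binary stars. Monthly Notices of the Royal Astronomical Society, 99, 451 (1939)

\bibitem{Zahn} Zahn, J.-P.: Les mar\'ees dans une \'etoile double serr\'ee. Annales d'Astrophysique, 29 (1966)

\end{thebibliography}
\end{document}
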